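\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\ud{\mathrm d}
\def\ii{\mathrm i}
\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Small ball constants and Chung's law for stochastic FDEs]{Small ball constants and Chung's law for stochastic fractional diffusion equations under Dalang's condition}
\author{Claude}
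\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solution of
\[
\partial^\beta u=-(-\Delta)^{\alpha/2}u+I_{0+}^\gamma[\dot W],\qquad t>0,\ x\in\R^d,
\]
with zero initial data, where $\alpha>0$, $\beta\in(0,2)$, $\gamma\ge0$ and $\dot W$ is a fractional Gaussian noise. Whenever a random field solution exists, we prove that the logarithm of its space-time small ball probability is asymptotic to a constant multiple of an explicit rate. The rate has a phase transition, with a logarithmic factor at the critical point. In the same range we prove a space-time Chung's law of the iterated logarithm, in which a polynomial is subtracted when the paths are smooth, and we identify its constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic fractional diffusion equation (FDE)
\begin{equation}\label{e:fde}
\partial^\beta u(t,x)=-(-\Delta)^{\alpha/2}u(t,x)+I_{0+}^\gamma[\dot W(t,x)],\qquad t>0,\ x\in\R^d,
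\end{equation}
with zero initial data, where $\alpha>0$, $\beta\in(0,2)$ and $\gamma\ge0$. Here $\partial^\beta$ is the Caputo derivative and $I_{0+}^\gamma$ is the Riemann--Liouville integral. The Gaussian noise $\dot W$ has Hurst index $H_0\in(0,1)$ in time and $H_1,\dots,H_d\in(0,1)$ in space. Its spectral measure is
\[
\nu(\ud\tau,\ud\xi)=c_{H_0}|\tau|^{1-2H_0}\ud\tau\,\mu(\ud\xi),\qquad
\mu(\ud\xi)=\prod_{j=1}^dc_{H_j}|\xi_j|^{1-2H_j}\ud\xi,
\]
where $c_h=\Gamma(2h+1)\sin(\pi h)/(2\pi)$. Put $H=H_1+\dots+H_d$ and
\begin{equation}\label{e:indices}
\begin{gathered}
a=\gamma+H_0-1,\qquad b=\alpha-d+H,\\
\theta_1=a+\frac\beta\alpha b,\qquad \theta_2=\frac\alpha\beta\theta_1,\qquad
\theta=\min(\theta_2,b),\qquad Q=\frac1{\theta_1}+\frac d{\theta_2}.
\end{gathered}
\end{equation}
Dalang's condition for the existence of a random field solution is
\begin{equation}\label{e:DL}
\theta>0,
\end{equation}
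and we assume it throughout.

Guo, Song, Wang and Xiao \cite{GSWX} studied \eqref{e:fde} for $H_0\ge1/2$ and $\gamma<1$. Their space-time results require
\begin{equation}\label{e:old}
a<0,\qquad\theta_1<1,\qquad\theta_2<1.
\end{equation}
Under \eqref{e:old}, and one more condition if $\beta+\gamma>2$, they proved that the logarithm of the space-time small ball probability has order $\e^{-Q}$ \cite[Theorem 4.3]{GSWX}. Under \eqref{e:old} and $b>1$, they proved joint moduli of continuity and a joint Chung's law of the iterated logarithm (LIL), with unspecified constants \cite[Theorem 3.7]{GSWX}. Special cases of the equation had been treated in \cite{AX,LX}. More recently, Chen, Lee and Xia \cite{CLX} allowed all $\gamma\ge0$, for a Riesz-type noise. They obtained strong local nondeterminism, path properties and small ball bounds in time and in space separately, and left joint local nondeterminism open in general. Liu and Wang \cite{LW} proved LILs at time zero for the temporal process. Lee and Zhang \cite{LZ} gave criteria for exact moduli that avoid strong local nondeterminism.

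For the stochastic heat equation, the space-time small ball rate is due to Athreya, Joseph and Mueller \cite{AJM}, and a temporal small ball constant to Khoshnevisan, Kim and Mueller \cite{KKM}. Gaussian sheets are also relevant here. Their rates were found by Talagrand \cite{Tal} and Belinsky and Linde \cite{BL} for two parameters, and by Bilyk, Neumayer and Ullrich \cite{BNU} in general.

We determine the space-time small ball asymptotics under \eqref{e:DL} alone. Theorem \ref{th:sb} gives a constant $c\in(0,\infty)$ such that, as $\e\to0$,
\begin{equation}\label{e:summary}
-\log\P\Big\{\max_{[0,1]\times[-1,1]^d}|u|\le\e\Big\}\sim c\times
\begin{cases}
\e^{-Q},&a<b/d,\\
\e^{-Q}(\log1/\e)^{1+Q},&a=b/d,\\
\e^{-d/b},&a>b/d.
\end{cases}
\end{equation}
Thus the rate of \cite{GSWX} holds exactly when $a<b/d$, and the small ball constant exists in all three regimes. As for fractional Brownian motion, the constants are given by subadditive limits and not in closed form. Theorem \ref{th:reg} gives a joint Chung's LIL under \eqref{e:DL}, with its constant expressed through small ball constants. Its exponent is $Q$ if $a<0$ and $\max(1/\theta_1,d/b)$ if $a\ge0$. The same theorem extends the joint moduli of \cite{GSWX} to the range $\theta_1<1$, $\theta<1$.

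We do not use local nondeterminism. As in \cite{GSWX}, we split $u$ into a main term and a smoother term, but our main term is stationary and exists for all parameters. The use of Gaussian correlation inequalities to obtain small ball constants and to discard smoother terms goes back to Li \cite{Li} and Shao \cite{Shao}. For ball exponents of stationary processes, see \cite{FFM}. At the critical point the main term resembles a fractional Brownian sheet. There we apply subadditivity twice, first in the domain and then in the width of a sector of frequencies. Positivity of the resulting constant comes from Temlyakov's Riesz product proof \cite{Tem} of Talagrand's inequality.

Section \ref{se:dec} contains the decomposition of $u$. Small ball probabilities are treated in Section \ref{se:sb} and path regularity in Section \ref{se:reg}. The Riesz product estimate is proved in Appendix \ref{se:app}.

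\smallskip
We write $z=(t,x)$, $\zeta=(\tau,\xi)$, $\langle y\rangle=1+|y|$ and $\hat f(\tau)=\int e^{-\ii\tau t}f(t)\ud t$. The letters $c,C$ denote positive constants that may vary. A \emph{box} is a product of nondegenerate compact intervals. A set is \emph{regular} if it is compact, has positive Lebesgue measure and has a null boundary. All fields are real, centered and Gaussian, and we work with continuous versions.

\section{Decomposition of the solution}\label{se:dec}

\subsection{The solution and a stationary majorant}
The spatial Fourier transform of the fundamental solution is $G(t,\xi)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}(-t^\beta|\xi|^\alpha)\one_{t>0}$, where $E_{\beta,\beta+\gamma}$ is the Mittag-Leffler function. Let $\cL$ be the Laplace transform in $t$. For $\Re\lambda>0$, $t>0$ and $n\ge0$,
\begin{equation}\label{e:ML}
\cL G(\lambda,\xi)=\frac{\lambda^{-\gamma}}{\lambda^\beta+|\xi|^\alpha},\qquad
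|\partial_t^nG(t,\xi)|\le\frac{C_nt^{\beta+\gamma-1-n}}{1+t^\beta|\xi|^\alpha};
\end{equation}
see \cite[Section 2.1 and Lemma A.3]{GSWX} and \cite[Theorem 1.6]{Pod}. We extend the first formula by continuity to $\lambda=\ii\tau\ne0$. Since $\beta<2$, we have $|\lambda^\beta+|\xi|^\alpha|\asymp|\lambda|^\beta+|\xi|^\alpha$ for $\Re\lambda\ge0$.

Let $\cW$ be an isonormal process on the real Hilbert space of all $h\in L^2(\nu)$ with $h(-\zeta)=\overline{h(\zeta)}$. We realize the noise as $W(\varphi)=\cW(\int e^{\ii\zeta\cdot z}\varphi(z)\ud z)$. A \emph{kernel} is a real function $g(t,\xi)$, even in $\xi$ and zero for $t\le0$, with $e^{-t}g(t,\xi)\in L^1(\ud t)$. Set
\[
u[g](t,x)=\cW\Big(e^{\ii\xi\cdot x}\int_0^te^{\ii\tau s}g(t-s,\xi)\ud s\Big).
\]
The mild solution of \eqref{e:fde} is $u=u[G]$. The \emph{part} of a field $\cW(h_z)$ on a symmetric set $A$ of frequencies is $\cW(h_z\one_A)$. Parts on disjoint sets are independent.

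We write $X\preceq X'$ if $\Var\sum c_lX(z_l)\le\Var\sum c_lX'(z_l)$ for all finite real linear combinations. For a finite symmetric measure $\mathsf m$, the notation $X\preceq\mathsf m$ means that this holds with $X'$ stationary with spectral measure $\mathsf m$. Let $J_0=[0,2)$ and $J_j=[2^j,2^{j+1})$ for $j\ge1$. The \emph{amplitudes} of $\mathsf m$ are
\[
\sigma_{jk}=\mathsf m\{|\tau|\in J_j,\ |\xi|\in J_k\}^{1/2},\qquad j,k\ge0.
\]
Finally, let $\|h\|_0^2=c_{H_0}\int|h(\tau)|^2|\tau|^{1-2H_0}\ud\tau$.

\begin{lemma}\label{le:dom}
Let $g$ be a kernel with $|\cL g(1+\ii\tau,\xi)|\le\omega(\tau,\xi)$, where $\omega\in L^2(\nu)$ is even and $\omega(\tau+\tau',\xi)\le C_0\langle\tau'\rangle^{C_0}\omega(\tau,\xi)$. Then $|\widehat{\chi g}|\le C\omega$ for each $\chi\in C_c^\infty(\R)$, and $u[g]\preceq C\omega^2\nu$ on $[0,T]\times\R^d$. The constants depend only on $C_0,H_0,\chi,T$.
\end{lemma}

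\begin{proof}
The function $2\pi\widehat{\chi g}$ is the convolution of $\cL g(1+\ii\,\cdot,\xi)$ with the Schwartz function $\widehat{e^t\chi}$. This gives the first claim.

Since $|1-2H_0|<1$, the Hilbert transform is bounded on $L^2(|\tau|^{1-2H_0}\ud\tau)$ \cite{HMW}. Hence $\|\widehat{\one_{(0,\infty)}f}\|_0\le C\|\hat f\|_0$ for $f\in C_c^\infty$. By mollification and Fatou's lemma, this extends to compactly supported $f\in L^1$. Take $\chi=1$ on $[0,T]$, fix $\xi$, and apply the inequality to $f(s)=\sum c_le^{\ii\xi\cdot x_l}(\chi g)(t_l-s,\xi)$. Squaring and integrating against $\mu$ gives the second claim.
\end{proof}

For $g=G$ we may take a multiple of $\omega_u=\langle\tau\rangle^{-\gamma}/(\langle\tau\rangle^\beta+|\xi|^\alpha)$. The measure $\mu$ is homogeneous of degree $2(d-H)$. So the amplitudes of $\omega_u^2\nu$ are at most $Cw_{jk}$, where
\begin{equation}\label{e:w}
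w_{jk}=2^{-ja-kb}\min(1,2^{k\alpha-j\beta})
=2^{-j\theta_1}\min\big(2^{-b(k-j\beta/\alpha)},2^{(d-H)(k-j\beta/\alpha)}\big).
\end{equation}
By \eqref{e:DL}, $w_{jk}\le2^{-c(j+k)}$. Thus $u$ is well defined, and it is continuous by Kolmogorov's theorem. Summing geometric series in \eqref{e:w} also gives
\begin{equation}\label{e:psi}
\sum_jw_{jk}^2\le C\psi(2^{-k})^2,\qquad
\psi(y):=\begin{cases}y^\theta,&a\ne0,\\ y^\theta\sqrt{\log(e+1/y)},&a=0.\end{cases}
\end{equation}

\subsection{The main term}
Define
\begin{equation}\label{e:F}
F(\ud\zeta)=\frac{c_{H_0}|\tau|^{-1-2a}}{|(\ii\tau)^\beta+|\xi|^\alpha|^2}\,\ud\tau\,\mu(\ud\xi),\qquad
Y(z)=\cW\big(e^{\ii\zeta\cdot z}\cL G(\ii\tau,\xi)\one_{|\tau|\ge1}\big).
\end{equation}
The field $Y$ is stationary, with spectral measure $\one_{|\tau|\ge1}F\le C\omega_u^2\nu$.

\begin{proposition}\label{pr:dec}
Let $0<\delta<T$, let $n_*>\beta+\gamma$ be an integer, and put $\omega_V=\langle\tau\rangle^{-n_*-1}\langle\xi\rangle^{-\alpha}$. Then $V:=u-Y$ satisfies $V\preceq C\omega_V^2\nu$ on $[\delta,T]\times\R^d$. The amplitudes of $\omega_V^2\nu$ are at most $C2^{-jn_*-kb}$.
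\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty((-\delta,\delta))$ equal to $1$ near $0$, and let $G_1=(1-\chi)G$. By \eqref{e:ML}, $\int|\partial_t^{n_*+1}G_1|\ud t\le C\langle\xi\rangle^{-\alpha}$. Integration by parts gives
\begin{equation}\label{e:G1}
|\cL G_1(\lambda,\xi)|\le C|\lambda|^{-n_*-1}\langle\xi\rangle^{-\alpha},\qquad\Re\lambda>0.
\end{equation}
Hence $u[G_1]\preceq C\omega_V^2\nu$ by Lemma \ref{le:dom}. For $t\ge\delta$ we have $u[\chi G](z)=\cW(e^{\ii\zeta\cdot z}\widehat{\chi G})$. It remains to check that
\[
\big|\widehat{\chi G}(\tau,\xi)-\cL G(\ii\tau,\xi)\one_{|\tau|\ge1}\big|\le C\omega_V(\tau,\xi).
\]
For $|\tau|\ge1$, let $\lambda\to\ii\tau$ in \eqref{e:G1}. For $|\tau|<1$, use $|\widehat{\chi G}|\le C\omega_u$ from Lemma \ref{le:dom}.
\end{proof}

From now on $n_*$ is taken as large as needed. When $a>0$, so that $\gamma>0$, we also use the kernels
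\[
G_\delta^\circ(t,\xi)=\frac{t^{\gamma-1}\one_{t>0}}{\Gamma(\gamma)}\,|\xi|^{-\alpha}\one_{|\xi|^b\ge\delta},\qquad\delta>0.
\]
For $|\xi|\ge1$, \eqref{e:ML} gives $|\cL(G-G_1^\circ)(\lambda,\xi)|\le C|\lambda|^{-\gamma}|\xi|^{-\alpha}\min(1,|\lambda|^\beta|\xi|^{-\alpha})$. Therefore, for all $\xi$ and all $\eta\in[0,1]$,
\begin{equation}\label{e:diff}
|\cL(G-G_1^\circ)(1+\ii\tau,\xi)|\le C\langle\tau\rangle^{\eta\beta-\gamma}\langle\xi\rangle^{-(1+\eta)\alpha}.
\end{equation}

For fixed $t>0$, the field $u(t,\cdot)$ is stationary. Its spectral measure is $\cV_t\,\mu$, where $\cV_t(\xi)=\|\int_0^te^{\ii\tau s}G(t-s,\xi)\ud s\|_0^2$.

\begin{lemma}\label{le:V}
There is $c_{\rm s}(t)\in(0,\infty)$ such that
\[
\cV_t(\xi)\sim c_{\rm s}(t)\,\psi(1/|\xi|)^2\,|\xi|^{-2(d-H)}\qquad\text{as }|\xi|\to\infty.
\]
The number $c_{\rm s}(t)$ is independent of $t$ if $a\le0$, and proportional to $t^{2a}$ if $a>0$.
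\end{lemma}

\begin{proof}
The preceding estimates were proved for each fixed $\xi$. In particular,
\begin{equation}\label{e:Vt}
\cV_t(\xi)^{1/2}=\Big(c_{H_0}\int_{|\tau|\ge1}\frac{|\tau|^{-1-2a}\,\ud\tau}{|(\ii\tau)^\beta+|\xi|^\alpha|^2}\Big)^{1/2}+O(|\xi|^{-\alpha}).
\end{equation}
Substitute $\tau=|\xi|^{\alpha/\beta}\tau'$. For $a<0$ this gives the claim with $c_{\rm s}=c_{H_0}\int_\R|\tau|^{-1-2a}|(\ii\tau)^\beta+1|^{-2}\ud\tau$. For $a=0$ it gives the claim with $c_{\rm s}=2c_{H_0}\alpha/\beta$.

For $a>0$, use Lemma \ref{le:dom} and \eqref{e:diff} with $0<\eta<\min(1,a/\beta)$. Replacing $G$ by $G_1^\circ$ changes $\cV_t^{1/2}$ by $O(|\xi|^{-(1+\eta)\alpha})$. For $G_1^\circ$, scaling in $t$ gives the value $ct^a|\xi|^{-\alpha}$, with $0<c<\infty$.
\end{proof}

\begin{remark}[On Dalang's condition]
The estimates at fixed $\xi$ do not use \eqref{e:DL}. If $a+\beta\le0$, then \eqref{e:Vt} shows that $\cV_t=\infty$. Otherwise Lemma \ref{le:V} holds, and $\int\cV_t\,\ud\mu<\infty$ forces $\theta>0$. So \eqref{e:DL} is necessary for $u(t,x)$ to exist. For $H_0\ge1/2$ this is known from \cite{CLX}.
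\end{remark}

\section{Small ball probability}\label{se:sb}

\subsection{General estimates}
For a field $X$ on a compact set $D$, and for $p>0$, put
\[
\Phi(X,D,\e)=-\log\P\Big\{\max_D|X|\le\e\Big\},\qquad
[X]_p=\sup_{\e>0}\big(\e^p\Phi(X,D,\e)\big)^{1/(1+p)}.
\]
The set $D$ in $[X]_p$ will be clear from the context. Note that $\Phi$ is finite, since $0$ lies in the support of the law of $X$. Anderson's inequality \cite{And} shows that $X\preceq X'$ implies $\Phi(X,D,\e)\le\Phi(X',D,\e)$. The Gaussian correlation inequality \cite{Roy} says that symmetric convex sets are positively correlated under a centered Gaussian measure. For finite or countable jointly Gaussian families it gives
\begin{equation}\label{e:GCI}
\Phi\Big(X,\bigcup D_l,\e\Big)\le\sum\Phi(X,D_l,\e),\qquad
\Phi\Big(\sum X_l,D,\sum\e_l\Big)\le\sum\Phi(X_l,D,\e_l).
\end{equation}
Taking $\e_l$ proportional to $[X_l]_p$, we get
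\begin{equation}\label{e:tri}
\Big[\sum X_l\Big]_p\le\sum[X_l]_p.
\end{equation}

Suppose that $X$ is stationary on $\R^N$. Tiling a large box by translates of a fixed one and using \eqref{e:GCI}, we find
\begin{equation}\label{e:Lambda}
\Lambda(X,\e):=\inf_{B\text{ a box}}\frac{\Phi(X,B,\e)}{|B|}=\lim\frac{\Phi(X,B,\e)}{|B|},
\end{equation}
where the limit is taken as the shortest side of $B$ tends to infinity. The quantity $\Lambda$ inherits Anderson's inequality and, for finite sums, the second inequality in \eqref{e:GCI}.

\begin{lemma}\label{le:transfer}
Let $\phi$ be regularly varying at $0$ with index $-q<0$.
\begin{enumerate}[(i)]
\item If $\Phi(X,D,\e)\sim\phi(\e)$ and $\Phi(X',D,\e)=o(\phi(\e))$, then $\Phi(X+X',D,\e)\sim\phi(\e)$.
\item If $\Phi(X,B,\e)\sim|B|\phi(\e)$ for all boxes $B$ in a box $B_0$, then the same holds for all regular sets in $B_0$.
\end{enumerate}
\end{lemma}

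\begin{proof}
(i) Apply \eqref{e:GCI} to $X+X'$ with radii $(1-\eta)\e$ and $\eta\e$, and to $X=(X+X')-X'$ with radii $\e$ and $\eta\e$. Then let $\eta\to0$.

(ii) Finite covers by boxes give $\limsup\Phi(X,D,\e)/\phi(\e)\le|D|$ for every compact $D\subset B_0$. If $D$ is regular, then $D'=\overline{B_0\setminus D}$ has measure $|B_0|-|D|$. The lower bound now follows from $\Phi(X,D,\e)\ge\Phi(X,B_0,\e)-\Phi(X,D',\e)$.
\end{proof}

\begin{lemma}\label{le:band}
Let $X$ be stationary on $\R^N$, with spectral measure of mass $\sigma^2$ carried by $\prod[-A_l,A_l]$. On a box with sides $L_1,\dots,L_N$, for every $p>0$,
\[
[X]_p^{1+p}\le C_{p,N}\,\sigma^p\prod(1+A_lL_l).
\]
In particular, $\Lambda(X,\e)\le C_{p,N}(\sigma/\e)^p\prod A_l$.
\end{lemma}

\begin{proof}
By \eqref{e:GCI} and scaling, we may take $\sigma=A_l=1$ and the box $[0,1]^N$. Then $X(z)=\sum_{\mathbf n}\partial^{\mathbf n}X(0)z^{\mathbf n}/\mathbf n!$, and each $\partial^{\mathbf n}X(0)$ has variance at most $1$. A standard normal variable $g$ satisfies $-\log\P\{|g|\le y\}\le C_py^{-p}$ for all $y>0$. By \eqref{e:tri}, $[X]_p\le C\sum_{\mathbf n}(\mathbf n!)^{-p/(1+p)}<\infty$.
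\end{proof}

We record two consequences. First, if $X\preceq\mathsf m$ on $D$ and $\mathsf m$ has amplitudes $\sigma_{jk}$, then
\begin{equation}\label{e:block}
[X]_p\le C_{p,D}\sum_{j,k\ge0}\big(2^{j+kd}\sigma_{jk}^p\big)^{1/(1+p)}.
\end{equation}
Second, suppose that $X=\sum_{n\ge0}X_n$ and that $[X_n]_p^{1+p}\le C\varrho^{n(1-p/q)}$ for $p\in\{q/2,2q\}$ and some $\varrho>1$. Then, for all $K>0$,
\begin{equation}\label{e:geo}
\Big[\sum_{\varrho^n\le K}X_n\Big]_{q/2}^{1+q/2}\le CK^{1/2},\qquad
\Big[\sum_{\varrho^n>K}X_n\Big]_{2q}^{1+2q}\le CK^{-1},\qquad[X]_q\le C.
\end{equation}
The first two bounds follow from \eqref{e:tri}. The third follows from them and \eqref{e:GCI}, with $K=\e^{-q}$.

\begin{lemma}\label{le:scale}
Let $\mathsf E$ be a positive diagonal $N\times N$ matrix with trace $q$. Let $X_\delta$, $\delta>0$, be jointly Gaussian stationary fields on $\R^N$ such that $X_{\delta'}\preceq X_\delta$ for $\delta<\delta'$, and $X_\delta(c^{\mathsf E}\cdot)\overset d=cX_{c\delta}$ for $c>0$. Suppose that for some $p<q$, on every box,
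\begin{equation}\label{e:low}
[X_1-X_K]_p^{1+p}\le CK^{q-p},\qquad K\ge1.
\end{equation}
Then $\kappa:=\sup_\delta\Lambda(X_\delta,1)$ is finite. It is positive if some $X_\delta$ has a spectral density bounded below on $[1/2,2]^N$. In that case $\Phi(X_1,D,\e)\sim\kappa|D|\e^{-q}$ for every regular $D$.

The same holds if the fields depend on an extra parameter $t\in[0,T]$ over which all maxima are also taken. The density condition is then needed for one value of $t$ only.
\end{lemma}

\begin{proof}
For a box $B$, scaling gives $\Phi(X_K,B,\e)=\Phi(X_{K\e},\e^{-\mathsf E}B,1)$. Hence $\e^q\Phi(X_1,B,\e)\ge|B|\Lambda(X_\e,1)$, and the right side tends to $\kappa|B|$ as $\e\to0$.

Conversely, fix $\delta,\eta>0$ and take $K=\delta/\e$. By \eqref{e:GCI} and \eqref{e:low},
\[
\Phi(X_1,B,(1+\eta)\e)\le\Phi(X_\delta,\e^{-\mathsf E}B,1)+C\eta^{-p}\delta^{q-p}\e^{-q}.
\]
By \eqref{e:Lambda},
\[
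\limsup_{\e\to0}\e^q\Phi(X_1,B,\e)\le(1+\eta)^q\big(|B|\Lambda(X_\delta,1)+C\eta^{-p}\delta^{q-p}\big).
\]
The right side is finite, so $\kappa<\infty$. Letting $\delta\to0$ and then $\eta\to0$ shows that the limit is $\kappa|B|$.

Scaling also gives $\kappa\ge\e^q\Lambda(X_\delta,\e)$ for all $\delta,\e$. So positivity follows from Lemma \ref{le:riesz} with $m=1$. Lemma \ref{le:transfer}(ii) extends the result to regular sets. The extra parameter changes nothing in these arguments.
\end{proof}

We apply the lemma to three families. In each, $X_1-X_K$ has as spectral measure the difference of the two spectral measures.

\smallskip
\emph{The temporal family.} The $\tau$-marginal of $F$ is $c_{\rm t}|\tau|^{-1-2\theta_1}\ud\tau$, where $c_{\rm t}=c_{H_0}\int|\ii^\beta+|\xi|^\alpha|^{-2}\mu(\ud\xi)$ is finite because $b>0$. Restrict this measure to $|\tau|^{\theta_1}\ge\delta$, and take $\mathsf E=q=1/\theta_1$. Call the constant $\kappa_{\rm t}$.

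\emph{The spatial family.} Restrict $c_{\rm s}(t)|\xi|^{-2\theta-2(d-H)}\mu(\ud\xi)$ to $|\xi|^\theta\ge\delta$, and take $\mathsf E=\theta^{-1}I_d$, $q=d/\theta$. Call the constant $\kappa_{\rm s}(t)$. For this family and the preceding one, \eqref{e:block} gives \eqref{e:low} for every $p<q$.

\emph{The space-time family, for $a<b/d$.} Restrict $F$ to $|\tau|^{\theta_1}\ge\delta$, so that $X_1=Y$. With $\mathsf E=\diag(1/\theta_1,1/\theta_2,\dots,1/\theta_2)$ we have $F(c^{\mathsf E}A)=c^{-2}F(A)$ and $q=Q$. Since
\[
Q=\frac{1+d\beta/\alpha}{a+b\beta/\alpha},
\]
the condition $a<b/d$ is equivalent to $Q>d/b$. For $d/b<p<Q$, \eqref{e:w} gives
\[
2^{j+kd}w_{jk}^p\le2^{j\theta_1(Q-p)}\,2^{-c|k-j\beta/\alpha|}.
\]
Summing in \eqref{e:block} over all $k$ and over $2^{j\theta_1}\le K$ proves \eqref{e:low}. We have shown the following.

\begin{proposition}\label{pr:sub}
If $a<b/d$, there is $\kappa\in(0,\infty)$ such that $\Phi(Y,B,\e)\sim\kappa|B|\e^{-Q}$ for every box $B$.
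\end{proposition}

\subsection{The critical case}

\begin{proposition}\label{pr:crit}
If $a=b/d$, there is $\kappa\in(0,\infty)$ such that, for every box $B$,
\[
\Phi(Y,B,\e)\sim\kappa|B|\,\e^{-Q}(\log1/\e)^{1+Q}.
\]
\end{proposition}

\begin{proof}
Here $Q=1/a=d/b$. Put $\ell=Q\log(1/\e)$ and $\phi(\e)=\e^{-Q}\ell^{1+Q}$.

\smallskip
\emph{Step 1: Sectors.} Let $\varpi=d\beta/\alpha$, and define
\[
v=|\tau||\xi|^d,\qquad s=\log\big(|\xi|^d|\tau|^{-\varpi}\big),\qquad
F_0(\ud\zeta)=c_{H_0}|\tau|^{-1-2a}|\xi|^{-2\alpha}\ud\tau\,\mu(\ud\xi).
\]
Since $|\tau|^{1+\varpi}=ve^{-s}$, the condition $|\tau|\ge1$ means $s\le\log v$. The density
\begin{equation}\label{e:ratio}
\ud F/\ud F_0=|1+\ii^\beta e^{-s\alpha/d}|^{-2}
\end{equation}
is bounded and tends to $1$ as $s\to\infty$.

A matrix $M=\diag(c_1,c_2,\dots,c_2)$ with $c_1,c_2>0$ multiplies $v$ by $\det M$ and adds a constant $s_M$ to $s$. These two numbers can be prescribed freely, by taking
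\begin{equation}\label{e:M}
c_1^{1+\varpi}=e^{-s_M}\det M,\qquad c_2^d=e^{s_M}c_1^\varpi.
\end{equation}
Because $b=ad$, we have $F_0(MA)=(\det M)^{-2a}F_0(A)$.

For $i,n\in\Z$, consider the cell $\{i\le s<i+1,\ e^n\le v<e^{n+1}\}$. It is the image of the bounded cell with $i=n=0$ under the matrix with $s_M=i$ and $\det M=e^n$. So it has $F_0$-mass $Ce^{-2an}$ and lies in a centered box of volume $Ce^n$. By \eqref{e:M}, the sides of that box are bounded below when $0\le i\le n$.

For $I=[s_0,s_0+L)$, let $Z_{I,\delta}$ be stationary with spectral measure $F_0$ restricted to $\{s\in I,\ v\ge\delta\}$. By the cell estimates this measure is finite and has a finite moment of some positive order. Thus $Z_{I,\delta}$ is continuous. With $s_M=-s_0$ and $\det M=\e^Q$, we have $Z_{I,\delta}(M\cdot)\overset d=\e Z_{[0,L),\delta\e^Q}$. Hence
\begin{equation}\label{e:Zscale}
\Phi(Z_{I,\delta},B,\e)=\Phi(Z_{[0,L),\delta\e^Q},M^{-1}B,1).
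\end{equation}
In particular, if we set $\Psi(L)=\sup_\delta\Lambda(Z_{[0,L),\delta},1)$, then
\begin{equation}\label{e:Psi}
\Lambda(Z_{I,\delta},\e)\uparrow\e^{-Q}\Psi(L)\qquad\text{as }\delta\downarrow0.
\end{equation}
Let $Z'$ be the part of $Z_{I,\delta}$ with $v<K$. It meets finitely many cells. Apply Lemma \ref{le:band} to each of them with $p=Q/2$, and divide the radius as in \eqref{e:tri}. This gives, uniformly in $\delta$,
\begin{equation}\label{e:Zlow}
\Lambda(Z',\e)\le C(1+L)^{1+Q/2}K^{1/2}\e^{-Q/2}.
\end{equation}
Taking $K=1$ shows that $\Psi(L)<\infty$.

\smallskip
\emph{Step 2: The constant.} Split a sector of width $L+L'$ into two sectors. By \eqref{e:GCI} and \eqref{e:Psi},
\[
\Psi(L+L')\le y^{-Q}\Psi(L)+(1-y)^{-Q}\Psi(L'),\qquad0<y<1.
\]
Minimizing over $y$ shows that $\Psi^{1/(1+Q)}$ is subadditive. It is also nondecreasing, by Anderson's inequality. Fekete's lemma gives
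\begin{equation}\label{e:kstar}
\kappa_*:=\lim_{L\to\infty}\frac{\Psi(L)}{L^{1+Q}}=\inf_{L>0}\frac{\Psi(L)}{L^{1+Q}}<\infty.
\end{equation}
The density of $F_0$ is invariant under $M_0=\diag(20^d,1/20,\dots,1/20)$. So it is bounded below on the boxes $M_0^i[1/2,2]^{1+d}$, uniformly in $i$. For $0\le i<m$, these boxes lie in $\{|s|<Cm,\ v\ge c\}$. Lemma \ref{le:riesz} and \eqref{e:Psi} give $\Psi(2Cm)\ge cm^{1+Q}$. Hence $\kappa_*>0$.

We shall prove that $\Phi(Y,B,\e)\sim\kappa_*|B|\phi(\e)$. This is the assertion, with $\kappa=Q^{1+Q}\kappa_*$.

\smallskip
\emph{Step 3: Lower bound.} Fix $\eta\in(0,1/4)$. Let $I=[\eta\ell,(1-\eta)\ell)$ and $K=e^{(1-\eta)\ell}$. On $\{s\in I,\ v\ge K\}$ we have $|\tau|\ge1$. By \eqref{e:ratio}, $Z_{I,K}\preceq(1+\eta)Y$ for small $\e$. Therefore
\[
\Phi(Y,B,\e)\ge|B|\,\Lambda(Z_{I,K},(1+\eta)\e).
\]
For $\delta<K$, \eqref{e:Zlow} with radius $\eta\e$ gives
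\[
\Lambda(Z_{I,\delta},(1+2\eta)\e)\le\Lambda(Z_{I,K},(1+\eta)\e)+C_\eta\,\ell^{1+Q/2}e^{-\eta\ell/2}\e^{-Q}.
\]
The last term is $o(\phi(\e))$. Let $\delta\to0$, and use \eqref{e:Psi} and \eqref{e:kstar}. We obtain
\[
\liminf_{\e\to0}\frac{\Phi(Y,B,\e)}{\phi(\e)}\ge\kappa_*|B|\frac{(1-2\eta)^{1+Q}}{(1+2\eta)^Q}.
\]
Now let $\eta\to0$.

\smallskip
\emph{Step 4: Bounds for a single sector of $Y$.} Let $Y_i$ be the part of $Y$ on $\{i\le s<i+1\}$ for $i\ge0$, and let $Y_{-1}$ be its part on $\{s<0\}$. For $i\ge0$, let $Y_{i,n}$ be the part of $Y_i$ with $e^n\le v<e^{n+1}$. It vanishes unless $n\ge i$.

For $n\ge0$, let $Y_{-1,n}$ be the part of $Y_{-1}$ with $e^n\le|\tau|^{1+\varpi}<e^{n+1}$. There $|\xi|^d\le|\tau|^\varpi$, so these frequencies lie in a centered box of volume $Ce^n$ with sides at least $1$. By the formula for the $\tau$-marginal, their $F$-mass is at most $Ce^{-2n\theta_1/(1+\varpi)}=Ce^{-2an}$.

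In all cases Lemma \ref{le:band} gives $[Y_{i,n}]_p^{1+p}\le Ce^{n(1-p/Q)}$ on $B$. Thus \eqref{e:geo} applies to each $Y_i$, uniformly in $i$. In particular,
\begin{equation}\label{e:Yi}
[Y_i]_Q\le C,\qquad[Y_i]_{2Q}^{1+2Q}\le Ce^{-i}.
\end{equation}

\smallskip
\emph{Step 5: Upper bound.} Fix an integer $L\ge1$ and $\delta,\eta\in(0,1/4)$. Let $m=\lfloor(1-2\eta)\ell/L\rfloor$ and $K=\delta(m/\e)^Q$. Let $I_1,\dots,I_m$ be consecutive intervals of length $L$, starting at $\lceil\eta\ell\rceil$. Split $Y$ into four parts:
\begin{itemize}
\item $Y^{(1)}$ is the part with $s\in\bigcup I_l$ and $v\ge K$;
\item $Y^{(2)}$ is the part with $s\in\bigcup I_l$ and $v<K$;
\item $Y^{(3)}$ is the sum of the remaining $Y_i$ with $i\le(1+\eta)\ell$;
\item $Y^{(4)}$ is the sum of the $Y_i$ with $i>(1+\eta)\ell$.
\end{itemize}
By \eqref{e:ratio}, Anderson's inequality and \eqref{e:GCI}, for small $\e$,
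\[
\Phi(Y^{(1)},B,(1+\eta)\e)\le\sum_{l=1}^m\Phi(Z_{I_l,K},B,\e/m)=\sum_{l=1}^m\Phi(Z_{[0,L),\delta},M_l^{-1}B,1).
\]
Here $M_l$ comes from \eqref{e:Zscale}, so $\det M_l=(\e/m)^Q\le e^{-\ell}$ and $0\le-s_{M_l}\le(1-\eta)\ell+1$. By \eqref{e:M}, all entries of $M_l$ tend to $0$, uniformly in $l$. We may therefore apply \eqref{e:Lambda} to the fixed field $Z_{[0,L),\delta}$. Since $m\le\ell/L$, this gives
\[
\Phi(Y^{(1)},B,(1+\eta)\e)\le\Big(|B|\frac{\Psi(L)}{L^{1+Q}}+o(1)\Big)\phi(\e).
\]
The field $Y^{(2)}$ involves at most $\ell$ sectors. For small $\e$, the field $Y^{(3)}$ involves at most $4\eta\ell$ sectors. By \eqref{e:tri}, \eqref{e:geo} and \eqref{e:Yi},
\begin{align*}
\Phi(Y^{(2)},B,\eta\e)&\le C\ell^{1+Q/2}K^{1/2}(\eta\e)^{-Q/2}\le C\delta^{1/2}\eta^{-Q/2}\phi(\e),\\
\Phi(Y^{(3)},B,\eta\e)&\le C(\eta\ell)^{1+Q}(\eta\e)^{-Q}=C\eta\,\phi(\e),\\
\Phi(Y^{(4)},B,\eta\e)&\le Ce^{-(1+\eta)\ell}(\eta\e)^{-2Q}=o(\phi(\e)),
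\end{align*}
with $C$ independent of $L,\delta,\eta$. Adding the four bounds by \eqref{e:GCI}, we get
\[
\limsup_{\e\to0}\frac{\Phi(Y,B,\e)}{\phi(\e)}\le(1+4\eta)^Q\Big(|B|\frac{\Psi(L)}{L^{1+Q}}+C\delta^{1/2}\eta^{-Q/2}+C\eta\Big).
\]
Let $\delta\to0$, then $\eta\to0$, and then $L\to\infty$.
\end{proof}

\subsection{Small ball probabilities of the solution}

\begin{theorem}\label{th:sb}
Let $\alpha>0$, $\beta\in(0,2)$, $\gamma\ge0$ and $H_0,\dots,H_d\in(0,1)$ satisfy \eqref{e:DL}. The following relations hold as $\e\to0$. The constants $\kappa_{\rm t}$, $\kappa_{\rm s}(t)$, $\kappa$ are positive and finite, and do not depend on $T$ or $D$.
\begin{enumerate}[(1)]
\item (In time.) For $T>0$ and $x\in\R^d$,
\[
-\log\P\Big\{\max_{t\in[0,T]}|u(t,x)|\le\e\Big\}\sim\kappa_{\rm t}\,T\,\e^{-1/\theta_1}.
\]
\item (In space.) For $t>0$ and regular $D\subset\R^d$,
\[
-\log\P\Big\{\max_{x\in D}|u(t,x)|\le\e\Big\}\sim\kappa_{\rm s}(t)|D|\,\e^{-d/\theta}\times
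\begin{cases}1,&a\ne0,\\(b^{-1}\log1/\e)^{d/(2b)},&a=0.\end{cases}
\]
\item (In space and time.) If $a\le b/d$, then for regular $D\subset[0,\infty)\times\R^d$,
\[
-\log\P\Big\{\max_D|u|\le\e\Big\}\sim\kappa|D|\,\e^{-Q}\times
\begin{cases}1,&a<b/d,\\(\log1/\e)^{1+Q},&a=b/d.\end{cases}
\]
If $a>b/d$, then for $T>0$ and regular $D\subset\R^d$,
\[
-\log\P\Big\{\max_{[0,T]\times D}|u|\le\e\Big\}\sim\kappa\,T^{ad/b}|D|\,\e^{-d/b}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Part (3) for $a\le b/d$.} Let $\phi(\e)$ be the stated rate, without the factor $\kappa|D|$. In both cases $\e^{-d/b}=o(\phi(\e))$. Let $V^*$ be stationary, independent of $Y$, with spectral measure $\omega_V^2\nu$. By \eqref{e:block}, its part on $|\xi|\in J_k$ satisfies $[\,\cdot\,]_p^{1+p}\le C2^{k(d-bp)}$ whenever $pn_*>1$. So \eqref{e:geo} gives $[V^*]_{d/b}<\infty$.

Propositions \ref{pr:dec}, \ref{pr:sub} and \ref{pr:crit} and Lemma \ref{le:transfer}(i) now show that $\Phi(u,B,\e)\sim\kappa|B|\phi(\e)$ for every box $B\subset(0,\infty)\times\R^d$.

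Next, $\omega_u^2\nu\le C(\one_{|\tau|\ge1}F+\omega_V^2\nu)$, so $u\preceq C(Y+V^*)$ on $[0,1]\times\R^d$. For every box $B'$ in this strip it follows that $\limsup\Phi(u,B',\e)/\phi(\e)\le C|B'|$, with $C$ independent of $B'$. Given a box that touches $t=0$, cut it at time $\delta$, apply \eqref{e:GCI}, and let $\delta\to0$. This proves the claim for all boxes. Lemma \ref{le:transfer}(ii) gives it for regular sets.

\smallskip
\emph{Step 2: Part (3) for $a>b/d$.} Let $X_\delta=u[G_\delta^\circ]$. Its covariance is
\[
R(t,t')\int_{|\xi|^b\ge\delta}e^{\ii\xi\cdot(x-x')}|\xi|^{-2\alpha}\mu(\ud\xi),
\]
where $R$ is homogeneous of degree $2a$ and $R(1,1)>0$. Regard $X_\delta$ as a stationary field in $x$ with the extra parameter $t\in[0,T]$. It satisfies the monotonicity, scaling and density conditions of Lemma \ref{le:scale}, with $\mathsf E=b^{-1}I_d$.

By Lemma \ref{le:dom}, $X_1-X_K$ is dominated by a measure with amplitudes at most $C2^{-ja-kb}\one_{2^{kb}\le K}$. For $1/a<p<d/b$, the sum over $j$ in \eqref{e:block} converges, and \eqref{e:low} follows. Lemma \ref{le:scale} gives the claim with $X_1$ in place of $u$. The factor $T^{ad/b}$ comes from the homogeneity of $R$.

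By \eqref{e:diff}, $u-X_1$ is dominated by a measure with amplitudes at most $C2^{-j(a-\eta\beta)-k(b+\eta\alpha)}$. Choose $\eta\in(0,1)$ with $a-\eta\beta>b/d$. Then \eqref{e:block} gives $[u-X_1]_p<\infty$ for some $p<d/b$, and Lemma \ref{le:transfer}(i) applies.

\smallskip
\emph{Step 3: Part (1).} The process $Y(\cdot,x)$ is the member $X_1$ of the temporal family. Also $[V^*(\cdot,x)]_p<\infty$ for $p>1/n_*$. So the argument of Step 1 applies with $\phi(\e)=\e^{-1/\theta_1}$.

\smallskip
\emph{Step 4: Part (2).} Let $X_1$ belong to the spatial family, and let $q=d/\theta$. Put $c_\e=1$ if $a\ne0$, and $c_\e=(b^{-1}\log1/\e)^{1/2}$ if $a=0$. By Lemma \ref{le:scale}, $\Phi(c_\e X_1,D,\e)$ has the stated asymptotics.

Fix a small $\eta>0$, and let $A=\{\e^{-(1-\eta)}\le|\xi|^\theta\le\e^{-(1+\eta)}\}$. By Lemma \ref{le:V}, for small $\e$ the ratio of the spectral densities of $u(t,\cdot)$ and $c_\e X_1$ lies in $[1-2\eta,1+2\eta]$ on $A$. For either field, apply \eqref{e:block} with $p=q/2$ below $A$ and with $p=2q$ above $A$, using \eqref{e:psi} for $u(t,\cdot)$. The part outside $A$ then satisfies
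\[
\Phi(\,\cdot\,,D,\eta\e)\le C_\eta(\log1/\e)^C\e^{-q+\eta q/2}=o(\e^{-q}).
\]
Remove these parts by \eqref{e:GCI}, compare the parts on $A$ by Anderson's inequality, and let $\eta\to0$.
\end{proof}

\begin{remark}[Theorem \ref{th:sb} and earlier results]\hfill
\begin{enumerate}
\item Part (1) is in \cite[Theorem 4.3]{GSWX} for $\theta_1<1$, under further restrictions; see also \cite{LW}. In space, \cite{GSWX} gives the order for $a<0$ and $\theta_2<1$, and \cite{CLX} gives bounds in a larger range. In space and time, \cite{GSWX} gives the order under \eqref{e:old}. We know of no earlier determination of the space-time order for $a\ge0$.
\item All three regimes occur for $\partial^\beta u=\Delta u+I_{0+}^{1-\beta}[\dot W]$ on $\R^3$ with space-time white noise, the equation studied in \cite{AX} for $\beta\le1/2$. Here $a=1/2-\beta$ and $b=1/2$, and \eqref{e:DL} means $\beta<2/3$. The rate in \eqref{e:summary} is
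\[
\e^{-\frac{4+6\beta}{2-3\beta}}\ \text{ if }\tfrac13<\beta<\tfrac23,\qquad
\e^{-6}(\log1/\e)^7\ \text{ if }\beta=\tfrac13,\qquad
\e^{-6}\ \text{ if }\beta<\tfrac13.
\]
Condition \eqref{e:old} covers only $1/2<\beta<2/3$.
\end{enumerate}
\end{remark}

\section{Regularity of the solution}\label{se:reg}

Let $\rho(s,y)=\max(|s|^{\theta_1},\psi(|y|))$, with $\psi$ as in \eqref{e:psi}. Fix $z_0=(t_0,x_0)$ with $t_0>0$, and an integer $n\ge0$ such that
\begin{equation}\label{e:n}
n+1>\max(\theta_1,\theta).
\end{equation}
Let $\cP_n$ be the space of polynomials on $\R^{1+d}$ of degree at most $n$ in each variable. Let $v_d$ be the volume of the unit ball of $\R^d$. We define an exponent $q$ and a constant $\mathsf K$ as follows. If $a<0$, then
\begin{equation}\label{e:K1}
q=Q,\qquad\mathsf K=2v_d\,\kappa.
\end{equation}
If $a\ge0$, put $q_1=1/\theta_1$, $q_2=d/b$, $\mathsf K_1=2\kappa_{\rm t}$, $\mathsf K_2=v_d\kappa_{\rm s}(t_0)$, and
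\begin{equation}\label{e:K2}
q=\max(q_1,q_2),\qquad\mathsf K=\Big(\sum_{i:\,q_i=q}\mathsf K_i^{1/(1+q)}\Big)^{1+q}.
\end{equation}

\subsection{Local structure}
For small $r>0$, put $\ell=\log(1/r)$ and $s_r=r^{1/\theta_1}$, and define $y_r$ by $\psi(y_r)=r$. Let $B=[-1,1]\times\{|y|\le1\}$, and let $\|\cdot\|$ be the maximum norm on $B$. Fix a product grid in $B$ with $n+1$ nodes in each coordinate, one of which is $0$. Let $\Pi$ be Lagrange interpolation onto $\cP_n$ at this grid. For a field $X$, set
\[
T_rX=r^{-1}(I-\Pi)\big[(s,y)\mapsto X(t_0+s_rs,\,x_0+y_ry)\big].
\]
If $n=0$, then $I-\Pi$ subtracts the value at the origin. For every $n$,
\begin{equation}\label{e:dist}
\inf_{P\in\cP_n}\max_{\rho(h)\le r}|u(z_0+h)-P(h)|=r\dist(T_ru,\cP_n).
\end{equation}

Fix $0<c_0<\min(\theta_1,\theta,1)$. Call a family $(\mathcal E_r)$ of fields on $B$ \emph{small} if
\[
\Var\mathcal E_r(h)\le C\ell^{-c},\qquad\Var(\mathcal E_r(h)-\mathcal E_r(h'))\le C|h-h'|^{2c_0}.
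\]
By Dudley's entropy bound and Borell's inequality (see \cite{MR}), a small family satisfies
\begin{equation}\label{e:small}
\P\{\|\mathcal E_r\|>\ell^{-c'}\}\le\exp(-\ell^{c'})
\end{equation}
for some $c'>0$ and all small $r$.

For $A\subset[0,\infty)$, let $u^A$ be the part of $u$ with $|\xi|\in A$. Put
\[
f_1=r^{-1/\theta_2},\qquad f_2=1/y_r,\qquad R=\ell^{1/(8b)},\qquad A_i=[f_i/R,f_iR].
\]
If $a<0$, then $A_1=A_2$. If $a\ge0$, then $f_2/f_1\ge c\,\ell^{1/(2b)}$, so $A_1$ and $A_2$ are disjoint for small $r$. Define
\[
U_r(s,y)=\begin{cases}T_ru^{A_1}(s,y),&a<0,\\ T_ru^{A_1}(s,0)+T_ru^{A_2}(0,y),&a\ge0.\end{cases}
\]
In the second case the two summands are independent.

\begin{lemma}\label{le:loc}
We have $\Var(T_ru(h)-T_ru(h'))\le C|h-h'|^{2c_0}$ on $B$, locally uniformly in $z_0$. The family $T_ru-U_r$ is small.
\end{lemma}

\begin{proof}
Let $\Upsilon(y)=\min(y^{n+1},y^{c_0})$ and $e_\zeta(h)=e^{\ii\zeta\cdot h}$. The function $(I-\Pi)e_\zeta$ vanishes at $0$, and its $c_0$-H\"older norm on $B$ is at most $C\Upsilon(|\zeta|)$. For $|\zeta|\le1$, this follows by first subtracting the Taylor polynomial of degree $n$. Hence $X\preceq\mathsf m$ implies
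\begin{equation}\label{e:holder}
\Var(T_rX(h)-T_rX(h'))\le C|h-h'|^{2c_0}\,r^{-2}\int\big(\Upsilon(s_r|\tau|)^2+\Upsilon(y_r|\xi|)^2\big)\ud\mathsf m.
\end{equation}
By Lemma \ref{le:dom}, $u^A\preceq C\one_{|\xi|\in A}\,\omega_u^2\nu$. We therefore set
\[
\mathcal I_1(A)=r^{-2}\int_{|\xi|\in A}\Upsilon(s_r|\tau|)^2\omega_u^2\,\ud\nu,\qquad
\mathcal I_2(A)=r^{-2}\int_{|\xi|\in A}\Upsilon(y_r|\xi|)^2\omega_u^2\,\ud\nu.
\]
Write $s_r=2^{-j_0}$. Since $c_0<\theta_1<n+1$, \eqref{e:w} gives
\[
\mathcal I_1(J_k)\le C\sum_j2^{-c|j-j_0|}2^{-c|k-j\beta/\alpha|}\le C2^{-c'|k-\log_2f_1|}.
\]
Since $c_0<\theta<n+1$, \eqref{e:psi} gives
\[
\mathcal I_2(J_k)\le C\frac{\psi(2^{-k})^2}{\psi(y_r)^2}\Upsilon(2^ky_r)^2\le C2^{-c|k-\log_2f_2|}.
\]
Consequently $\mathcal I_i([0,\infty))\le C$ and $\mathcal I_i(A_i^c)\le CR^{-c}$. This proves the H\"older bound for all $T_ru^A$. It also shows that $T_ru^A$ is small for $A=(A_1\cup A_2)^c$, which settles the case $a<0$.

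Let $a\ge0$. Put $\bar\tau=\min(1,|\tau|)$ and $\bar\xi=\min(1,|\xi|)$. On $B$,
\[
\big|(I-\Pi)[e^{\ii\tau s}(e^{\ii\xi\cdot y}-1)]\big|\le C\bar\xi\,(\bar\tau+\bar\xi)^n.
\]
This follows from the Taylor series if $|\zeta|\le1$, and from the boundedness of $\Pi$ otherwise. Apply it at the frequency $(s_r\tau,y_r\xi)$ and use H\"older's inequality. Since $A_1\subset A_2^c$, we get
\[
\Var\big(T_ru^{A_1}(s,y)-T_ru^{A_1}(s,0)\big)
\le C\,\mathcal I_2(A_1)^{\frac1{n+1}}\big(\mathcal I_1(A_1)+\mathcal I_2(A_1)\big)^{\frac n{n+1}}\le CR^{-c}.
\]
The same argument, with time and space exchanged, applies to $T_ru^{A_2}(s,y)-T_ru^{A_2}(0,y)$.
\end{proof}

The treatment of the additive case in the next proof follows Chen and Li \cite{CL}.

\begin{proposition}\label{pr:locsb}
Let $\e_r=(\log\ell)^{-1/q}$ and $\lambda>0$. As $r\to0$, both $\P\{\|U_r\|\le\lambda\e_r\}$ and $\P\{\dist(U_r,\cP_n)\le\lambda\e_r\}$ are equal to $\ell^{-\mathsf K\lambda^{-q}+o(1)}$.
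\end{proposition}

\begin{proof}
By \eqref{e:small}, adding a small family does not affect asymptotics of this kind.

\smallskip
\emph{Step 1: Removing polynomials.} Let $X$ be a field with $\Pi X=0$. If $\|X-P\|\le\e$ for some $P\in\cP_n$, then $P=\Pi(P-X)$ has norm at most $C\e$. Such polynomials have an $\eta\e$-net of size $C_\eta$. Anderson's inequality for shifted balls gives
\begin{equation}\label{e:net}
\P\{\|X\|\le\e\}\le\P\{\dist(X,\cP_n)\le\e\}\le C_\eta\P\{\|X\|\le(1+\eta)\e\}.
\end{equation}
Since $\Pi U_r=0$, it suffices to treat $\|U_r\|$.

\smallskip
\emph{Step 2: The homogeneous fields.} Let $X_\delta$ be the temporal family, the spatial family, or the space-time family with $a<0$. We claim that $(I-\Pi)X_\delta$ has the same small ball asymptotics as $X_1$, uniformly in $\delta\le1$. By the proof of Lemma \ref{le:transfer}(i), it is enough to bound $[\Pi X_1]_p$ and $[(I-\Pi)(X_\delta-X_1)]_p$ uniformly, for some $p$ below the small ball exponent of the family.

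The field $\Pi X_1$ has finite rank, so $[\Pi X_1]_p<\infty$ for all $p$.

By homogeneity and \eqref{e:n}, $|\zeta|^{2n+2}$ is locally integrable for the untruncated spectral measure. For $F$ this also uses $a<0$, which makes $|\tau|^{-1-2a}$ locally integrable. Expand the part of $X_\delta-X_1$ with $|\xi|<2$ in its Taylor series. The operator $I-\Pi$ kills the terms of degree at most $n$. For the other terms, $\Var\partial^{\mathbf n}(\cdot)(0)\le C^{|\mathbf n|}$ uniformly in $\delta$. As in Lemma \ref{le:band}, we get a uniform bound for every $p$.

A part with $|\xi|\ge2$ occurs only for the space-time family. It has $|\tau|<1$ and amplitudes at most $C2^{-kb}$. So \eqref{e:block} bounds it for $d/b<p<Q$, and applying the bounded operator $I-\Pi$ preserves the bound. The claim follows.

\smallskip
\emph{Step 3: The case $a<0$.} Choose $b'$ with $\theta_2<b'<\min(b,n+1)$. For $\mathsf m=\omega_V^2\nu$, the integral in \eqref{e:holder} is at most $C(s_r^{2n+2}+y_r^{2b'})\le Cr^{2+c}$. Thus $T_rV$ is small, and so is $U_r-T_rY$ by Lemma \ref{le:loc}. By scaling, $T_rY\overset d=(I-\Pi)X_r$ for the space-time family. Step 2 and $|B|=2v_d$ give the result.

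\smallskip
\emph{Step 4: The case $a\ge0$.} Write $U_r(s,y)=U^{(1)}(s)+U^{(2)}(y)$. On the time axis only the $\tau$-term of \eqref{e:holder} is needed, so $T_rV(\cdot,0)$ is small. Hence $U^{(1)}$ differs by a small family from $T_rY(\cdot,0)$. The latter has the law of $(I-\Pi)X_r$ for the temporal family.

By Lemma \ref{le:V} and $\log R=o(\ell)$, the field $r^{-1}u^{A_2}(t_0,x_0+y_r\,\cdot)$ has spectral measure
\[
(1+o(1))\,c_{\rm s}(t_0)|\xi|^{-2b-2(d-H)}\one_{1/R\le|\xi|\le R}\,\mu(\ud\xi),
\]
where $o(1)$ is uniform in $\xi$. Anderson's inequality removes the factor $1+o(1)$. Restoring the frequencies $|\xi|>R$ adds a small family. By Step 2, for $i=1,2$ and every $\lambda>0$,
\begin{equation}\label{e:Ui}
-\log\P\{\|U^{(i)}\|\le\lambda\e_r\}\sim\mathsf K_i(\lambda\e_r)^{-q_i}.
\end{equation}
Let $o_i$ be half the oscillation of $U^{(i)}$, which is its distance from the constants. By \eqref{e:net}, \eqref{e:Ui} also holds with $o_i$ in place of $\|U^{(i)}\|$. Since $B$ is a product set,
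\[
o_1+o_2\le\|U_r\|\le\|U^{(1)}\|+\|U^{(2)}\|.
\]
For a lower bound on $\P\{\|U_r\|\le\lambda\e_r\}$, divide the radius in proportions $y$ and $1-y$. For an upper bound, partition the range $[0,\lambda\e_r]$ of $o_1$ into a large fixed number of equal intervals. By independence, the two bounds give
\[
\frac{-\log\P\{\|U_r\|\le\lambda\e_r\}}{(\lambda\e_r)^{-q}}\longrightarrow
\inf_{0<y<1}\Big(\frac{\mathsf K_1\one_{q_1=q}}{y^q}+\frac{\mathsf K_2\one_{q_2=q}}{(1-y)^q}\Big)=\mathsf K.\qedhere
\]
\end{proof}

\subsection{Space-time joint regularity}

\begin{theorem}\label{th:reg}
Assume the hypotheses of Theorem \ref{th:sb}, and let $z_0\in(0,\infty)\times\R^d$.
\begin{enumerate}[(1)]
\item (Chung's LIL.) Let $n$ satisfy \eqref{e:n}, and let $q,\mathsf K$ be given by \eqref{e:K1} and \eqref{e:K2}. Then
\[
\liminf_{r\to0^+}\ \inf_{P\in\cP_n}\ \max_{\rho(h)\le r}\frac{|u(z_0+h)-P(h)|}{r(\log\log1/r)^{-1/q}}=\mathsf K^{1/q}\quad\text{a.s.}
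\]
If $\theta_1<1$ and $\theta<1$, then also
\[
\liminf_{r\to0^+}\ \max_{\rho(h)\le r}\frac{|u(z_0+h)-u(z_0)|}{r(\log\log1/r)^{-1/q}}=\mathsf K^{1/q}\quad\text{a.s.}
\]
\item (Moduli of continuity.) Let $\theta_1<1$ and $\theta<1$, and let $D\subset(0,\infty)\times\R^d$ be a box. There are constants $k_1=k_1(D)$ and $k_2=k_2(t_0)$ in $(0,\infty)$ such that, almost surely,
\begin{gather*}
\lim_{r\to0^+}\sup_{\substack{z,z'\in D\\0<\rho(z-z')\le r}}\frac{|u(z)-u(z')|}{\rho(z-z')\sqrt{\log(1/\rho(z-z'))}}=k_1,\\
\lim_{r\to0^+}\sup_{0<\rho(h)\le r}\frac{|u(z_0+h)-u(z_0)|}{\rho(h)\sqrt{\log\log(1/\rho(h))}}=k_2.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{e:dist}, both statements follow once we show that, almost surely,
\begin{equation}\label{e:two}
\liminf_{r\to0}\dist(T_ru,\cP_n)/\e_r\ge\mathsf K^{1/q},\qquad
\liminf_{r\to0}\|T_ru\|/\e_r\le\mathsf K^{1/q}.
\end{equation}
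The second statement uses the case $n=0$.

Let $\lambda<\mathsf K^{1/q}$ and $r_k=(1+\eta)^{-k}$. By Lemma \ref{le:loc}, \eqref{e:small} and Proposition \ref{pr:locsb}, the probabilities $\P\{\dist(T_{r_k}u,\cP_n)\le\lambda\e_{r_k}\}$ are summable. The quantity \eqref{e:dist} is nondecreasing in $r$. So the Borel--Cantelli lemma shows that the first liminf is at least $\lambda/(1+\eta)$. This proves the first inequality in \eqref{e:two}.

For the second we use disjoint bands of frequencies, as in \cite{MRo}. Let $\lambda>\mathsf K^{1/q}$. Fix $\eta>0$, with $(1+\eta)/\theta_2<1/b$ if $a>0$. For large $L$, consider the radii $r$ with
\[
\log(1/r)=L+k(\log L)^2,\qquad0\le k\le\eta L/(\log L)^2.
\]
We have $\log f_1=\ell/\theta_2$, $\log f_2=\ell/\theta+O(\log\ell)$ and $\log R=O(\log\ell)$. Hence the sets $A_1\cup A_2$ belonging to different $k$ are disjoint, and the corresponding fields $U_r$ are independent.

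By Proposition \ref{pr:locsb}, each event $\{\|U_r\|\le\lambda\e_r\}$ has probability at least $L^{-1+c}$. So, with probability tending to $1$, one of them occurs. By \eqref{e:small}, with probability tending to $1$ we also have $\|T_ru-U_r\|\le\ell^{-c'}$ for all these radii. Letting $L\to\infty$ shows that the second liminf is at most $\lambda$ almost surely.

(2) Take $n=0$. Lemma \ref{le:loc} gives $\Var(u(z)-u(z'))\le C\rho(z-z')^2$ for nearby points of $D$. The first limit is therefore finite, by Dudley's modulus of continuity. The same lemma gives $\E\|T_ru\|\le C$. Borell's inequality and the Borel--Cantelli lemma along $r=2^{-k}$ then show that the second limit is finite.

Each term of the Karhunen--Lo\`eve expansion of $u$ has increments $O(\rho)$. So both limits are tail variables, and hence constants; compare \cite[Lemma 7.1.1]{MR}.

For positivity, restrict $u$ to a line with $x$ fixed. By Proposition \ref{pr:dec}, $V(\cdot,x)$ is $C^1$ on $(0,\infty)$. Adding to $Y(\cdot,x)-Y(0,x)$ an independent smooth process, which supplies the frequencies $|\tau|<1$, produces a nonzero multiple of fractional Brownian motion of index $\theta_1$. Its uniform modulus of continuity and its LIL \cite[Section 7]{LS} give $k_1,k_2>0$.
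\end{proof}

\begin{remark}[Theorem \ref{th:reg} and earlier results]\hfill
\begin{enumerate}
\item For $a<0$, the proof applies equally to the gauge $|s|^{\theta_1}+|y|^{\theta_2}$ used in \cite{GSWX}. One only replaces $2v_d$ in \eqref{e:K1} by the volume of the unit ball of that gauge. This identifies the constant $k_3$ of \cite[Theorem 3.7]{GSWX} and removes the hypothesis $b>1$. The link between Chung's constant and the small ball constant, conditional on the existence of the latter, appears in \cite[Theorem 4.4]{LX}.
\item For $a\ge0$, the solution is locally a sum of independent functions of time and of space. This is why the exponent in \eqref{e:K2} is a maximum and not a sum.
\item The logarithm in $\psi$ at $a=0$ cannot be dropped, by Lemma \ref{le:V}. It agrees with the critical behavior found in \cite{AX} at $\beta=1/2$.
\end{enumerate}
\end{remark}

\appendix
\section{A Riesz product estimate}\label{se:app}

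Step 2 of the following proof is Temlyakov's argument \cite{Tem}, with one of his two variables replaced by a group of variables.

\begin{lemma}\label{le:riesz}
Let $m\ge1$, with $m=1$ if $N=1$, and let $M_0=\diag(20^{N-1},1/20,\dots,1/20)$. Let $X$ be a continuous stationary field on $\R^N$ whose spectral density is at least $c_0>0$ on $M_0^i[1/2,2]^N$ for $0\le i<m$. Then $\Lambda(X,cm)\ge cm$, where $c>0$ depends only on $c_0$ and $N$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to a torus.} Let $R$ be a multiple of $20^m$. The set $\Gamma_i=R^{-1}\Z^N\cap M_0^i[1,2)^N$ has $R^N$ points. With independent standard normal variables $g_\zeta,g'_\zeta$, put
\[
P_i(z)=R^{-N/2}\sum_{\zeta\in\Gamma_i}\big(g_\zeta\cos\zeta\cdot z+g'_\zeta\sin\zeta\cdot z\big),\qquad P=\sum_{i<m}P_i.
\]
The cubes of side $1/R$ centered at the points of $\bigcup\Gamma_i$ have disjoint interiors, and the density is at least $c_0$ on them. The mean of $e^{\ii\zeta'\cdot z}$ over the cube centered at $\zeta$ is $S(z)e^{\ii\zeta\cdot z}$, where
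\[
S(z)=\prod_{j=1}^N\frac{\sin(z_j/2R)}{z_j/2R}.
\]
The Cauchy--Schwarz inequality on each cube gives $\sqrt{c_0}\,SP\preceq X$. On $B=[-\pi R,\pi R]^N$ we have $S\ge(2/\pi)^N$. Therefore
\begin{equation}\label{e:torus}
\Phi(X,B,\e)\ge\Phi(P,B,C\e).
\end{equation}
We now regard $B$ as a torus with normalized Haar measure.

\smallskip
\emph{Step 2: The inequality $\sum_i\|P_i\|_1\le C_1\|P\|_\infty$.} This is trivial for $m=1$, so let $N\ge2$. Fix a real even $\varphi\in C_c^\infty$ that equals $1$ on $\pm[1,2]^N$ and is supported in $\pm[1/2,3]^N$. Let
\[
k_i(z)=\sum_{\zeta\in R^{-1}\Z^N}\varphi(M_0^{-i}\zeta)e^{\ii\zeta\cdot z}.
\]
By Poisson summation, $\|k_i\|_1\le C_1$, with $C_1$ independent of $i$ and $R$. The real functions $h_i=C_1^{-1}k_i*\operatorname{sgn}P_i$ satisfy $|h_i|\le1$ and $\int h_iP_i=C_1^{-1}\|P_i\|_1$.

Let $i_1<\dots<i_l$. Since $3/19<1/4$, every frequency $\zeta$ of $h_{i_1}\cdots h_{i_l}$ satisfies
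\[
|\zeta_1|\in20^{(N-1)i_l}\,[1/4,4],\qquad|\zeta_2|\in20^{-i_1}\,[1/4,4].
\]
So this product has mean zero, and it is orthogonal to $P_i$ unless $i_1=i_l=i$. The function $\mathcal R=\prod_i(1+h_i)$ is thus nonnegative with mean $1$, and
\[
\|P\|_\infty\ge\int P\,\mathcal R=C_1^{-1}\sum_i\|P_i\|_1.
\]

\smallskip
\emph{Step 3: The $L^1$ small ball.} The set $\Gamma_i$ is a product of arithmetic progressions with step $1/R$, of lengths $L_1,\dots,L_N$, say. Let $\mathcal G_i$ be the subgroup of the torus with spacings $2\pi R/L_j$. It has $R^N$ elements. By orthogonality of characters, for each $y$ the variables $P_i(y+z)$, $z\in\mathcal G_i$, are independent and standard normal.

We have $R^N\|P_i\|_1=\int\sum_{z\in\mathcal G_i}|P_i(y+z)|\,\ud y$. A standard normal variable $g$ satisfies $\E e^{-\lambda|g|}\le1/\lambda$. Jensen's inequality therefore gives
\[
\E\exp\big(-e^2R^N\|P_i\|_1\big)\le e^{-2R^N}.
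\]
The $P_i$ are independent, so Markov's inequality yields
\[
\P\Big\{\sum_i\|P_i\|_1\le e^{-2}m\Big\}\le e^{-mR^N}.
\]
With Step 2 and \eqref{e:torus}, this gives $\Phi(X,B,cm)\ge mR^N$. Divide by $|B|=(2\pi R)^N$ and let $R\to\infty$.
\end{proof}

\end{document}
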